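\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\widetilde{\mathcal{E}}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Stokes phenomenon and exactly solvable circle patterns]
{Discrete flat surfaces with umbilics: Stokes phenomenon and
exactly solvable circle patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study discrete flat surfaces in hyperbolic $3$-space with finitely
many umbilics in arbitrary position. Under a regularity condition at
infinity we prove that they exhibit a Stokes phenomenon, with $N$ limit
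points. These points are the values of a single \emph{rational} function
at the $N$-th roots of the spectral parameter, and that function
determines the surface. It follows that every embedded orthogonal circle
pattern which is a square grid, apart from finitely many circles of higher
even degree, is exactly solvable. All of its infinitely many centers and
radii lie in one number field, and its asymptotics are given by an explicit
formula. Under subdivision, the discrete Stokes data converge to those of
differential equations with polynomial potential.
\end{abstract}

\maketitle

\section{Introduction}

An equation $y''=U(w)y$, with $U$ a polynomial of degree $N-2$, has $N$
solutions that decay in successive sectors at infinity. Their relative
position is its Stokes data, studied by Nevanlinna \cite{Ne} and Sibuya
\cite{Si}. The equation also defines a flat front in $\mathbb{H}^3$
\cite{GMM}, with umbilics at the zeros of $U$, and the Stokes data can be
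seen where this front meets the sphere at infinity. Sasaki and Yoshida
\cite{SY} described the picture for the Airy equation. In general the
Stokes data are transcendental functions of $U$.

Hoffmann, Rossman, Sasaki and Yoshida \cite{HRSY} associated a discrete
flat surface to each discrete holomorphic function in the sense of
\cite{BP}. For the discrete power function $z^{4/3}$, which corresponds to
the Airy equation, they observed a Stokes phenomenon numerically: one
lattice ray converges to an ideal point, while another keeps winding.

Much is known about the discrete power function itself. It is an
orthogonal circle pattern in the sense of Schramm \cite{Sch}, and it is
immersed \cite{AB}, embedded \cite{Ag} and rigid \cite{Bu2}. It has a
determinant formula \cite{AHKM}, and Bobenko and Its \cite{BI} found its
asymptotics by Riemann--Hilbert methods. These works start from a
similarity constraint, the discrete form of the scaling symmetry about a
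single umbilic. With two umbilics that symmetry is lost. General theory
still gives existence and uniqueness of an embedded pattern \cite{He}, but
as the solution of infinitely many nonlinear equations, and we know of no
earlier exact solution in this case.

Here we show that no symmetry is needed. The reason is that the discrete
Stokes data, unlike the smooth ones, are algebraic. For any finite
configuration of umbilics, we
\begin{enumerate}
\item show that every discrete holomorphic function that is tame at
infinity is generated by one rational function, and that its Stokes
multiplier is a polynomial with algebraic integer coefficients
(Theorems \ref{thm:rational} and \ref{thm:integral});
\item prove the Stokes phenomenon for the resulting flat surfaces, which
includes the case observed in \cite{HRSY} (Theorem \ref{thm:stokes});
\item solve the embedded circle pattern exactly, showing that it is
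defined over a number field and finding its asymptotics, including the
constant (Theorem \ref{thm:pattern});
\item recover the smooth Stokes data in the limit of fine subdivision
(Theorem \ref{thm:limit}).
\end{enumerate}
All cross ratios in this paper are $-1$.

Section \ref{sec:setup} fixes the setting. Section \ref{sec:stokes} treats
the Stokes data, and Section \ref{sec:patterns} applies them to circle
patterns. Section \ref{sec:examples} works out examples related to the
Airy and Weber equations, and Section \ref{sec:limit} concerns the smooth
limit. An estimate for radii is proven in the appendix, Section
\ref{sec:appendix}.

\section{Smooth and discrete flat surfaces with umbilics}\label{sec:setup}

\subsection{The smooth case}
Put $dz^2=U(w)\,dw^2$. Then $y''=\lambda Uy$ is equivalent to the equation
\[
E^{-1}dE=\begin{pmatrix}0&dw\\ \lambda\,dz^2/dw&0\end{pmatrix}
\]
for the frame of the flat front $E\bar E^T$. The metric $|dz|^2$ has cone
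points at the umbilics, and outside a compact set it is covered by $2N$
half-planes. We discretize by tiling this flat surface with squares.

\subsection{Discrete domains}
Let $\Lambda$ be a locally finite decomposition of the plane into
quadrilaterals, in which every vertex has even degree at least $4$, and
only finitely many have degree greater than $4$. We call these the
\emph{umbilics}, and set
\[
N=2+\tfrac12\sum_p(\deg p-4).
\]
Making each face a unit square gives a CAT(0) surface $S$. Fix a vertex
$o$ and write $|p|=1+\operatorname{dist}(p,o)$.

Starting from $o$, repeatedly add all squares that meet the set already
obtained. This preserves convexity (see \cite{HW}), so we reach a convex
disk $\Omega$ with all umbilics in its interior. Its boundary angles are
$\pi/2$ or $\pi$, so it has $2N$ sides by the Gauss--Bonnet theorem. The
exterior $\mathcal{E}$ of $\Omega$ consists of a half-strip on each side
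and a quadrant at each corner. Each half-strip, together with the two
adjacent quadrants, is a half-plane.

Numbering clockwise, the universal cover $\EE$ of $\mathcal{E}$ is a union
of half-planes $H_j$, $j\in\Z$, where $H_j$ and $H_{j+2N}$ cover the same
half-plane of $\Lambda$. Choose a developing map $z:\EE\to\C$ taking
vertices to $\Z[i]$, such that the side of $\Omega$ bounding $H_j$ has
outward normal $\theta_j=i^{-j}$. A \emph{ray of $H_j$} is a lattice ray in
$H_j$ with direction $\theta_j$. We lift $\arg z$ so that it tends to
$-j\pi/2$ along these rays. For a sufficiently large $R_j$, let
\[
V_j=\{p\in\EE : |z_p|\ge R_j,\ |\arg z_p+j\pi/2|\le 3\pi/4\}.
\]
On $V_j$ we have $|p|\asymp|z_p|$ and
$|z_p+n\theta_j|\ge(|z_p|+n)/3$ for $n\ge0$.

Since all degrees are even, the labels $\alpha_{pq}=(z_q-z_p)^2=\pm1$
extend to all edges of $\Lambda$, alternating around each vertex. We say
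that an oriented edge \emph{leads to $H_j$} if it begins a
non-backtracking path of edges with equal labels that ends in a ray of
$H_j$. Any infinite non-backtracking path with equal labels is a geodesic,
so it eventually leaves $\Omega$ and runs straight. Hence every oriented
edge leads to at least one $H_j$, and its label is then $(-1)^j$.

\subsection{Discrete holomorphic functions and flat surfaces}
For a complex function $g$ on the vertices, put $d_{pq}=g_q-g_p$. On $\EE$
put $g'_{pq}=d_{pq}/(z_q-z_p)$.

\begin{definition}
The function $g$ is \emph{discrete holomorphic} if all $d_{pq}\neq0$, every
face has cross ratio $-1$, and $d_{pq}\ne d_{ps}$ whenever $pq$ and $ps$
are distinct edges with the same label. It is \emph{tame} if
$g'_{pq}/g'_{ps}=1+O(1/|p|)$ for any two edges at $p$.
\end{definition}

Tameness is the analog of $g''/g'=O(1/z)$. We write $g'_p$ for the value of
$g'$ on an edge at $p$, chosen once for each vertex of $\mathcal{E}$.

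As in \cite[Section 4]{HRSY}, the matrices
\[
L_{pq}=\begin{pmatrix}1&d_{pq}\\ \lambda\alpha_{pq}/d_{pq}&1\end{pmatrix}
\]
satisfy $L_{pq}L_{qr}=L_{ps}L_{sr}$ on each face $pqrs$, and
$L_{pq}L_{qp}=(1-\lambda\alpha_{pq})I$. For $0<\lambda<1$ the
\emph{discrete flat surface} of $g$ is
\[
f_p=E_p\bar E_p^T\in\mathbb{H}^3,\qquad E_o=I,\qquad
E_q=E_pL_{pq}/\sqrt{1-\lambda\alpha_{pq}}.
\]
We identify $\partial\mathbb{H}^3$ with $\C P^1$ by sending the null line
through $a\bar a^T$, where $a=(a^1,a^2)^T$, to $a^1/a^2$.

The matrices $L_{pq}$ act on $\C P^1$ through the Riccati equation
\begin{equation}\label{riccati}
\xi_p=\frac{\xi_q+d_{pq}}{1+\lambda\alpha_{pq}\,\xi_q/d_{pq}}.
\end{equation}
For a solution $\xi$, the function $g+\xi$ is a Darboux transform of $g$.
See \cite{DHS} for the relation between Darboux pairs and discrete flat
fronts.

\section{Stokes data of discrete flat surfaces}\label{sec:stokes}

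\subsection{The main results}
Throughout this section $g$ is tame. We write
\[
\lambda=\mu^2=t^N,\qquad \omega=e^{2\pi i/N},\qquad t_j=e^{\pi ij/N},
\]
where $\mu=t^{N/2}$ lies on the Riemann surface of the logarithm. Let
$\Sigma_j$ be the sector $|\arg\mu-j\pi/2|\le\pi/3$.

\begin{theorem}\label{thm:rational}
There is a unique family of rational functions $\xi_p(t)$, indexed by the
vertices of $\Lambda$, that solves \eqref{riccati} and satisfies
$\mu\xi_p/g'_p\to1$ along the rays of $H_j$ for all $j$ and all
$\mu\in\Sigma_j$. Moreover:
\begin{enumerate}
\item[(a)] $\xi_p(\omega t)\neq\xi_p(t)$ whenever $t\in\C^*$ and
$t^{2N}\ne1$.
\item[(b)] If $pq$ leads to $H_j$, then
\begin{equation}\label{recursion}
d_{pq}=\xi_p(t_j),\qquad
\xi_q(t)=\frac{\xi_p(t)-d_{pq}}{1-(-1)^jt^N\xi_p(t)/d_{pq}}.
\end{equation}
\end{enumerate}
In particular, the one function $\xi_o$ determines $g$ up to translation.
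\end{theorem}

For polynomials $X,Y$ put $[X,Y](t)=X(t)Y(\omega t)-X(\omega t)Y(t)$. Write
$\xi_o=P/Q$ with $P,Q$ coprime, scaled so that $W=[P,Q]$ is monic. The
\emph{Stokes multiplier} is
\[
T(t)=P(\omega^{-1}t)Q(\omega t)-P(\omega t)Q(\omega^{-1}t).
\]
Let $\ell_j$ be the least number of edges with label $(-1)^{j-1}$ on a path
from $o$ to $H_j$.

\begin{theorem}\label{thm:integral}
We have $W=t^{n_*}\prod_{j=1}^{2N}(t-t_{j-1})^{n_j}$ with $n_*\geq 0$ and
$0\le n_j\le\ell_j$. Both $X=P$ and $X=Q$ satisfy
\begin{equation}\label{TQ}
T(t)X(t)=W(t)X(\omega^{-1}t)+W(\omega^{-1}t)X(\omega t),
\end{equation}
and the coefficients of $T$ are algebraic integers.
\end{theorem}

\begin{remark}
Equation \eqref{TQ} has the form of Baxter's relation for a finite
six-vertex model at a root of unity. The idea of deriving such relations
from Stokes data is due to Dorey and Tateo \cite{DT}, for differential
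equations. See \cite{DST} for some finite lattice cases.
\end{remark}

\begin{theorem}\label{thm:stokes}
Let $0<\lambda<1$, $\mu=\sqrt\lambda$ and
$s_k=\xi_o(\omega^k\lambda^{1/N})$, so that $s_k\ne s_{k+1}$.
\begin{enumerate}
\item[(a)] If $p\in H_{2k}$ and the distance from $p$ to $\partial H_{2k}$
tends to infinity, then $f_p\to s_k$.
\item[(b)] Suppose that $|g'_p|\to0$, or that $|g'_p|\to\infty$, as
$|p|\to\infty$. Choose a M\"obius coordinate on $\partial\mathbb{H}^3$ in
which $s_k=\infty$ and $s_{k+1}=0$. There is a constant $c\neq0$ such that
along each ray $(-1)^kz_p=m-in$, $n\to+\infty$, of $H_{2k+1}$, the point
$f_p$ is asymptotic in the closed ball to the ideal point
\[
c\left(\frac{1+\mu}{1-\mu}\right)^{m}e^{-2in\arctan\mu}.
\]
Thus the image of the ray has no limit, and winds forever along a circle at
infinity that separates $s_k$ from $s_{k+1}$.
\end{enumerate}
\end{theorem}

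\subsection{Canonical solutions}
The first lemma is a uniform version of a standard estimate from the
asymptotic theory of difference equations; compare \cite{BL}.

\begin{lemma}\label{lem:product}
Let $0<\varepsilon\le1$ and $\Pi_l=\diag(1,\sigma_l)+A_l$. Suppose that
$|\sigma_l|\le1-\varepsilon/4$, that $\|A_l\|\le C_0/l$, and that the upper
left entry of $A_l$ has modulus at most $C_0/l^2$. There is a $C$ depending
only on $C_0$ such that, for $C/\varepsilon\le k\le n$,
\[
\|\Pi_k\cdots\Pi_{n-1}-\diag(1,\sigma_k\cdots\sigma_{n-1})\|
\le C/(\varepsilon k).
\]
\end{lemma}

\begin{proof}
Let $(x_l,y_l)^T=\Pi_l(x_{l+1},y_{l+1})^T$, and let $M$ be the largest norm
of these vectors for $k\le l\le n$. Summing a geometric series gives
\[
|y_l-\sigma_l\cdots\sigma_{n-1}y_n|\le CM/(\varepsilon l).
\]
Hence $\sum_{l=k}^{n-1}|y_{l+1}|/l\le CM/(\varepsilon k)$, and so
$|x_l-x_n|\le CM/(\varepsilon k)$. When $\varepsilon k$ is large, these
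bounds give $M\le2\|(x_n,y_n)\|$, and the lemma follows.
\end{proof}

After enlarging $\Omega$, we can choose $h_p=\sqrt{g'_p}$ on $\EE$ so that
$h_q/h_p=1+O(1/|p|)$ on edges. Put
\[
B_p(\mu)=\begin{pmatrix}h_p&h_p\\ \mu/h_p&-\mu/h_p\end{pmatrix},\qquad
\nu_{pq}=\mu(z_q-z_p),\qquad
\Pi_{pq}=\frac{B_p^{-1}L_{pq}B_q}{1+\nu_{pq}}.
\]
As $(1+\nu_{pq})(1+\nu_{qp})=1-\lambda\alpha_{pq}$, the matrices $\Pi_{pq}$
form a flat connection on $\EE$ when $\mu^4\ne1$. Let $\Pi(p,r)$ be their
product along a path from $p$ to $r$. Let $e_1,e_2$ be the standard basis
of $\C^2$, and put $\varepsilon=\min(|\mu|,|\mu|^{-1})$.

\begin{proposition}\label{prop:psi}
There are vectors $\Psi_p(\mu)\in\C^2$, $p\in\EE$, meromorphic in $\log\mu$
with poles only where $\mu^4=1$, such that
$(1+\nu_{pq})\Psi_p=L_{pq}\Psi_q$ and the following hold.
\begin{enumerate}
\item For $p\in V_j$, the vector $\Psi_p$ is holomorphic on $\Sigma_j$, and
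there
\begin{equation}\label{asym}
B_p^{-1}\Psi_p=e_1+O\big(1/(\varepsilon|z_p|)\big)\quad
\text{for } |z_p|\ge C/\varepsilon .
\end{equation}
\item For fixed $p$ and bounded $\arg\mu$, we have
$\|\Psi_p\|\le\varepsilon^{-C}$ as $\varepsilon\to0$.
\item $\det(\Psi_p(\mu),\Psi_p(\mu e^{i\pi}))=-2\mu$.
\item Let $\mu\in\Sigma_j$ and $\mu^4\ne1$. A solution of \eqref{riccati}
with $\mu\xi_p/g'_p\to1$ along a subsequence of a ray of $H_j$ is equal to
$\Psi_p^1/\Psi_p^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $a=h_q/h_p$, $b=g'_{pq}/(h_ph_q)$, $a_\pm=(a\pm a^{-1})/2$,
$b_\pm=(b\pm b^{-1})/2$ and $\nu=\nu_{pq}$, multiplying out gives
\[
\Pi_{pq}=\frac1{1+\nu}
\begin{pmatrix}a_++\nu b_+&a_--\nu b_-\\ a_-+\nu b_-&a_+-\nu b_+\end{pmatrix}.
\]
Tameness gives $a_+,b_+=1+O(|p|^{-2})$ and $a_-,b_-=O(|p|^{-1})$. If
$\mu\in\Sigma_j$ and $z_q-z_p=\theta_j$, then $|\arg\nu|\le\pi/3$. Hence
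$|1+\nu|\ge\max(1,|\nu|)$, and $\sigma=(1-\nu)/(1+\nu)$ satisfies
$|\sigma|\le1-\varepsilon/4$. So Lemma \ref{lem:product} applies along the
ray with direction $\theta_j$ from any $p\in V_j$, with the index $l$
starting at $\lceil|z_p|\rceil$.

For points $r$, $r'$ in this order on the ray,
\[
\Pi(p,r')e_1=\Pi(p,r)\big(e_1+O(1/(\varepsilon|z_r|))\big),
\]
and $\Pi(p,r)$ is bounded. Therefore
$v_p=\lim_{r\to\infty}\Pi(p,r)e_1$ exists, is holomorphic on $\Sigma_j$,
and satisfies the estimate in \eqref{asym}. Across an edge $rs$ transverse
to the ray, $\Pi_{rs}e_1\to e_1$ as $r\to\infty$. So the same limit is
obtained along every ray of $H_j$. It defines a solution of
$v_p=\Pi_{pq}v_q$ on all of $\EE$, meromorphic on $\Sigma_j$ with poles
only where $\mu^4=1$.

Now let $\mu\in\Sigma_j\cap\Sigma_{j+1}$, and let $p$ lie in the quadrant
$H_j\cap H_{j+1}$. The vector $\Pi(p,p+n\theta_j+n\theta_{j+1})e_1$ equals
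both
\[
\Pi(p,p+n\theta_j)(e_1+o(1))\quad\text{and}\quad
\Pi(p,p+n\theta_{j+1})(e_1+o(1)).
\]
So the solutions constructed on $\Sigma_j$ and $\Sigma_{j+1}$ agree. They
define one meromorphic function of $\log\mu$, and we put $\Psi_p=B_pv_p$.
This proves (1).

For (2), take $p\in V_j$ and $\mu\in\Sigma_j$. Follow the ray from $p$
until \eqref{asym} applies. This takes $O(1/\varepsilon)$ steps, and the
$l$-th factor has norm at most $1+C/l$. Passing to any other vertex
multiplies $\Psi_p$ by a fixed matrix that is rational in $\mu$.

The determinant in (3) is independent of $p$, because
$\det L_{pq}=(1+\nu)(1-\nu)$. Take $\mu\in\Sigma_j$ and let $p\to\infty$ in
$V_j\cap V_{j+2}$. Since $B_p(-\mu)e_1=B_p(\mu)e_2$, we have
\begin{equation}\label{twocolumns}
(\Psi_p(\mu),\Psi_p(\mu e^{i\pi}))=B_p(\mu)(I+o(1)),
\end{equation}
and $\det B_p=-2\mu$.

In (4), the hypothesis says that $\xi_r$ is the ratio of the components of
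a vector $B_r(e_1+o(1))$. Now use
$\Pi(p,r)(e_1+o(1))\to v_p\ne0$.
\end{proof}

\subsection{Rationality}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Let $\tau$ be the deck transformation of $\EE$ taking $H_j$ to $H_{j+2N}$.
Then $z\circ\tau=(-1)^Nz+\text{const}$, and $h\circ\tau=\chi h$ for a
constant $\chi$ with $\chi^2=(-1)^N$. It follows that
$B_{\tau p}((-1)^N\mu)=\chi B_p(\mu)$, and so by construction
\[
\Psi_{\tau p}(\mu e^{i\pi N})=\chi\Psi_p(\mu).
\]
A path from $p$ to $\tau p$ projects to a closed path in $\Lambda$, which
is contractible. The product of the matrices $L/(1+\nu)$ along it is
therefore a scalar, rational in $\mu$. Its square is the determinant
$\prod(1-\nu)/(1+\nu)$, so it is finite and nonzero at $\mu=0,\infty$.

Thus $\Psi_p(\mu e^{i\pi N})$ is a scalar multiple of $\Psi_p(\mu)$, and
$\xi_p=\Psi_p^1/\Psi_p^2$ is a single-valued meromorphic function of
$t\in\C^*$. Also
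\[
\Psi_p(\mu e^{2\pi iN})=R(\mu)\Psi_p(\mu),
\]
with $R$ rational, and finite and nonzero at $0$ and $\infty$. Near
$\mu=0$ the vector
\[
\exp\left(-\frac{\log\mu\,\log R(\mu)}{2\pi iN}\right)\Psi_p(\mu)
\]
is consequently a single-valued function of $\mu^{1/N}$. It has polynomial
growth by Proposition \ref{prop:psi}(2), so it is meromorphic at $0$. The
same argument works at $\infty$. Hence $\xi_p$ is rational.

Equation \eqref{riccati} is consistent on $\Lambda$, so it extends $\xi$ to
the vertices inside $\Omega$. The asymptotic condition, uniqueness and
statement (a) follow from parts (1), (4) and (3) of Proposition
\ref{prop:psi}. For (a) we also use that every $L_{pq}$ is invertible when
$\lambda\ne\pm1$.

For (b), follow a path with equal labels from $pq$ into a ray of $H_j$. At
$t=t_j$ we have $\lambda\alpha=1$ on this path, so each $L_{rs}$ has rank
one, with image spanned by $(d_{rs},1)^T$. Far out on the ray,
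$\Psi_r=\frac12L_{rs}\Psi_s$ is finite and nonzero, and therefore
$\xi_r(t_j)=d_{rs}$. We now go backwards. If $r,s,s'$ are consecutive
vertices and $\xi_s(t_j)=d_{ss'}$, then $\xi_s(t_j)\ne d_{sr}=-d_{rs}$. So
\eqref{riccati} can be evaluated at $t_j$, and it gives
$\xi_r(t_j)=d_{rs}$. This proves the first formula in \eqref{recursion}.
The second is \eqref{riccati} solved for $\xi_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
By Theorem \ref{thm:rational}(a), $W$ vanishes only at $0$ and at $2N$-th
roots of unity. Represent $\xi_p(t)$ and $\xi_p(\omega t)$ near $t_{j-1}$
by nonvanishing holomorphic vectors, and let $n(p)$ be the order of their
determinant at $t_{j-1}$. Then $n(o)=n_j$.

By Proposition \ref{prop:psi}(1) and (3), $n(p)=0$ on
$V_{j-1}\cap V_{j+1}$. An edge with label $(-1)^j$ does not change $n$,
since its matrix is invertible at $t_{j-1}$. Hence $n=0$ on $H_j$. An edge
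with the other label changes $n$ by at most one, since the determinant of
its matrix has a simple zero. So $n_j\le\ell_j$.

Equation \eqref{TQ} is the linear relation among the three vectors
$(P,Q)(\omega^kt)$, $k=-1,0,1$. Let $v$ be any valuation of the field $\C$.
Extend it to polynomials by taking the minimum over the coefficients. The
extension is additive on products by Gauss's lemma, and it is invariant
under $t\mapsto\omega t$. Since $v(W)\ge0$, Equation \eqref{TQ} gives
\[
v(T)+v(Q)\ge v(Q).
\]
So the coefficients of $T$ lie in every valuation ring of $\C$, which means
that they are algebraic integers.
\end{proof}

\subsection{The Stokes phenomenon}

\begin{proof}[Proof of Theorem \ref{thm:stokes}]
It suffices to treat $k=0$; the other cases differ by a renumbering. For
$z_p=m+in$ put
\[
\eta_p=\left(\frac{1+\mu}{1-\mu}\right)^{m/2}e^{in\arctan\mu},\qquad
X_p=E_pB_p,\qquad Z_p=X_p/\eta_p .
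\]
The difference equations for $E$ and $\Psi$ give $Z_q=Z_p\Pi_{pq}$ and
\[
E_p\Psi_p(\mu)=\eta_pa_0,\qquad
E_p\Psi_p(\mu e^{\pm i\pi})=\eta_p^{-1}a_{\pm1},
\]
where $a_0,a_{\pm1}$ are constant vectors representing $s_0,s_{\pm1}$. On a
line $m=\text{const}$ the modulus $|\eta_p|$ is constant. So
\eqref{twocolumns} and its analog for $\mu e^{-i\pi}$ show that
\begin{equation}\label{Xasym}
X_p=(\eta_pa_0,\eta_p^{-1}a_{\pm1})+o(1)\qquad\text{as } n\to\mp\infty .
\end{equation}
Inverting $B_p$, we find that the two columns of $E_p$ are
\begin{equation}\label{columns}
\frac{1}{2h_p}X_p(e_1+e_2)\quad\text{and}\quad
\frac{h_p}{2\mu}X_p(e_1-e_2).
\end{equation}
The matrix $f_p$ is the sum of $a\bar a^T$ over these two columns $a$.

Under the hypothesis of (b), the same column dominates along all the rays.
By \eqref{Xasym}, $f_p$ is then asymptotic to the ideal point represented
by $\eta_pa_0\pm\eta_p^{-1}a_1$, with a fixed sign. This proves (b).

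For (a), note that \eqref{Xasym} bounds $Z_p$ on a line $m=m_0$. Taking
$m_0$ large and applying Lemma \ref{lem:product} on horizontal lines, we
see that $Z_p$ is bounded for $m\ge m_0$. Now let $m\to\infty$. Since
$Z_pv_p=a_0$ and $v_p\to e_1$, we get $Z_pe_1\to a_0$. Let $r$ be the
vertex with $z_r=\lfloor m/2\rfloor+in$. Lemma \ref{lem:product} also gives
$Z_pe_2=Z_r\Pi(r,p)e_2\to0$. Thus both columns in \eqref{columns} converge
projectively to $a_0$, and $f_p\to s_0$.
\end{proof}

\section{Circle patterns with umbilics}\label{sec:patterns}

Color the vertices of $\Lambda$ alternately white and black, and suppose
that all umbilics are white. An \emph{embedded orthogonal circle pattern}
is an orientation preserving embedding $g$ of the plane into $\C$ with two
properties. Each face goes to a kite with right angles at its black
vertices, and all edges at a white vertex $p$ have the same length $r_p$.
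The circles with centers $g_p$ and radii $r_p$ then meet orthogonally at
the black vertices, and $g$ is discrete holomorphic. Put $\gamma=2/N$.

\begin{theorem}\label{thm:pattern}
The domain $\Lambda$ carries an embedded orthogonal circle pattern $g$,
unique up to similarity, and $g$ is tame. Normalize it so that $g_o=0$ at a
white vertex $o$, and $g=1$ at a neighbor of $o$.
\begin{enumerate}
\item[(a)] The rational function $\xi_o$ has a simple pole at $0$, a simple
zero at $\infty$, and degree at most $1+\frac12\sum_{j=1}^{2N}\ell_j$.
\item[(b)] A single number field contains the coefficients of all the
$\xi_p$, all the points $g_p$ and all the radii $r_p$.
\item[(c)] Let $\rho$ be the residue of $\xi_o$ at $0$, an algebraic
number. Then, as $p\to\infty$ in any $V_j$,
\[
g_p=\rho\,\frac{\Gamma(1-1/N)}{\Gamma(1+1/N)}
\left(\frac{z_p}{2}\right)^{2/N}(1+o(1)).
\]
\end{enumerate}
Also $|g'_p|\to0$ if $N\ge3$, so both parts of Theorem \ref{thm:stokes}
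then apply.
\end{theorem}

\begin{remark}
For one umbilic, (c) is the case of exponent $2/N$ of the theorem of
Bobenko and Its \cite{BI}, who treat all exponents in $(0,2)$ and give an
error term. What is new in (c) is that the umbilics are arbitrary, and that
they affect the constant only through an algebraic factor.
\end{remark}

We need the following lemma, which is proven in Section
\ref{sec:appendix}.

\begin{lemma}\label{lem:radii}
There is an embedded pattern that fills $\C$ and has these properties.
\begin{enumerate}
\item If $p$ and $q$ are the white vertices of a face, and $\Delta_p$ is
the distance from $p$ to the umbilics, then
$|\log(r_q/r_p)|\le C_N/(1+\Delta_p)$. The constant depends only on $N$. In
particular $g$ is tame.
\item If $p,q\to\infty$ in $V_j$ with $\frac12\le|z_p/z_q|\le2$, then
$g'_p/g'_q=(z_p/z_q)^{\gamma-1}(1+o(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
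\emph{Uniqueness.} He \cite[Theorem 1.1]{He} proved that two disk patterns
in $\C$ realizing the same triangulation of the open disk, with the same
intersection angles in $[0,\pi/2]$, are similar if one of them is locally
finite in $\C$. Join the centers of orthogonal circles, and add one
diagonal with angle $0$ in each resulting quadrilateral. Every disk lies in
the union of the kites at its center, and meets the boundary of that union
only at black vertices. So every embedded pattern realizes this
triangulation in the sense of \cite{He}, and is similar to the pattern of
Lemma \ref{lem:radii}.

\emph{The pole at $0$.} Let $p_0,p_1,\dots$ be a ray of $H_0$, and let
$d_k$ be the increment of $g$ on its $k$-th edge. Let $\mu\downarrow0$ and
$n=\lfloor1/\mu\rfloor$. Write the solution of
$\psi_k=L_{p_kp_{k+1}}\psi_{k+1}$ that represents $\xi$ as
$\psi_k=(d_nx_k/\mu,\,y_k)^T$. Then
\[
x_k=x_{k+1}+\mu\frac{d_k}{d_n}y_{k+1},\qquad
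y_k=y_{k+1}+\mu\frac{d_n}{d_k}x_{k+1}.
\]
Put $s=k\mu$. By Lemma \ref{lem:radii}(2), $d_k/d_n\to s^{\gamma-1}$
locally uniformly for $s>0$. Iterating that statement over dyadic scales
bounds $|d_k/d_n|^{\pm1}$ by $Cs^{-1+\gamma/2}$ for $1\le k\le n$. So the
coefficients converge in $L^1$ on bounded intervals.

Normalize $(x_0,y_0)$ to be a unit vector. Every subsequential limit is a
nonzero solution on $[0,\infty)$ of
\[
x'=-s^{\gamma-1}y,\qquad y'=-s^{1-\gamma}x .
\]
By \eqref{asym} it satisfies $x/y=s^{\gamma-1}(1+O(1/s))$ for large $s$, so
it decays exponentially. With $a=\gamma/2$, it is therefore a multiple of
$(s^aK_a(s),\,s^{1-a}K_{1-a}(s))$, where $K_a$ is the modified Bessel
function. Since $s^aK_a(s)\to2^{a-1}\Gamma(a)$ as $s\to0$, we obtain
\begin{equation}\label{bessel}
\xi_{p_0}\sim2^{\gamma-1}\frac{\Gamma(a)}{\Gamma(1-a)}\,\frac{d_n}{\mu}.
\end{equation}
Now $|d_n|=n^{\gamma-1+o(1)}$ and $t=\mu^\gamma$, so
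$|\xi_{p_0}|=t^{-1+o(1)}$. As $\xi_{p_0}$ is rational, it has a simple pole
at $0$. By \eqref{riccati}, every $\xi_p$ has a simple pole there, with the
same residue $\rho$.

Taking $\mu=1/n$ in \eqref{bessel} now gives
\[
d_n\sim\gamma\rho\,2^{-\gamma}\frac{\Gamma(1-a)}{\Gamma(1+a)}\,
n^{\gamma-1}.
\]
Lemma \ref{lem:radii}(2) extends this asymptotic formula for $g'$ to all
directions. Summing along paths proves the formula in (c).

\emph{The zero at $\infty$.} For white $p$ and black $q$ define
\[
\tilde\xi_p(t)=\frac{r_p^2}{\overline{\xi_p(1/\bar t)}},\qquad
\tilde\xi_q(t)=\frac{\alpha d}{\lambda\bar d}\;\overline{\xi_q(1/\bar t)}.
\]
Here $\alpha$ and $d$ belong to any edge at $q$. The choice does not
matter, because consecutive edges at $q$ are perpendicular and have
opposite labels. Using $|d_{pq}|=r_p$, substitution shows that $\tilde\xi$
solves \eqref{riccati}. For $\mu\in\Sigma_0$ we have
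$\mu\tilde\xi_p/g'_p\to1$ at the white vertices of a ray of $H_0$. So
$\tilde\xi=\xi$ by Proposition \ref{prop:psi}(4), and $\xi_o$ has a simple
zero at $\infty$.

Thus if $\delta=\deg\xi_o$, then $\deg Q=\delta$, $\deg P=\delta-1$,
$P(0)\ne0$, and $Q$ has a simple zero at $0$. It follows that $W$ has
degree $2\delta-1$ and a simple zero at $0$. Hence $2\delta-2=\sum n_j$,
which proves (a).

\emph{The number field.} Let $\Bbbk$ be generated over $\mathbb{Q}$ by $i$,
$t_1$ and the coefficients of $T$. This is a number field by Theorem
\ref{thm:integral}, and \eqref{TQ} is a linear equation for $X$ over
$\Bbbk$. We claim that its polynomial solutions of degree at most $\delta$
are spanned by $P$ and $Q$. For such an $X$, write
\[
X=\frac{[X,Q]}{W}P+\frac{[P,X]}{W}Q.
\]
By \eqref{TQ}, both coefficients are invariant under $t\mapsto\omega t$.
Their numerators vanish at $0$ and have degree at most $2\delta-1$, so they
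have no pole at $0$ or $\infty$.

There are two edges of each label at $o$ with different increments. By
\eqref{recursion}, $\xi_o$ is therefore nonconstant on each of the sets
$\{t^N=1\}$ and $\{t^N=-1\}$. So each of these two orbits contains a point
where $W\neq0$. By invariance the coefficients have no poles at all, and
they are constant. This proves the claim.

Consequently $P$ spans the solutions of degree at most $\delta-1$, and $Q$
spans the solutions of degree at most $\delta$ that vanish at $0$. Both
lines are defined over $\Bbbk$, so $\xi_o$ is a constant multiple of an
element of $\Bbbk(t)$. The normalization says that $\xi_o(t_j)=1$ for some
$j$, and hence $\xi_o\in\Bbbk(t)$. In particular $\rho\in\Bbbk$. By
\eqref{recursion} and induction, $\xi_p\in\Bbbk(t)$ and $g_p\in\Bbbk$ for
all $p$. Finally $r_o=1$, and on a face $pqp's$ with $p$ white we have
$r_{p'}/r_p=\pm i\,d_{qp'}/d_{pq}\in\Bbbk$. This proves (b).
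\end{proof}

\section{Examples related to the Airy and Weber equations}
\label{sec:examples}

\begin{example}
Let $o$ be the only umbilic, of degree $2N$. Then all $\ell_j=0$, so
Theorem \ref{thm:pattern}(a) gives $\xi_o=1/t$ when the edge at $o$ leading
to $H_0$ has increment $1$. By uniqueness and the embeddedness theorem of
\cite{Ag}, $g$ is the discrete power function $z^{2/N}$, continued by
reflection to $2N$ quadrants.

The dual function $g^*$, with increments $\alpha_{pq}/d_{pq}$, is the
discrete $z^{2-2/N}$ \cite[Section 8]{HRSY}. It is tame, and for $N\geq3$
its derivative tends to infinity. The functions $1/(\lambda\xi_p)$ solve
its Riccati equation with the required asymptotics, so $\xi_o^*=t^{1-N}$.

For $N=3$ we obtain the Airy surface of \cite[Section 5]{HRSY}, made from
$z^{4/3}$. Its three limit points are exactly $\lambda^{-2/3}\omega^k$. The
image of the positive real half-line converges to $\lambda^{-2/3}$. The
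image of the positive imaginary half-line winds along a circle at infinity,
asymptotically by the angle $2\arctan\sqrt\lambda$ at each step. This
proves the Stokes phenomenon that was found numerically there.
\end{example}

\begin{example}
Let there be two umbilics of degree $6$, at opposite corners $o$ and $o'$
of one face. Then $N=4$ and $\omega=i$, as for the Weber equation. Put
$\zeta=e^{i\pi/8}$, and rotate $t$ to a variable $s$ in which the six edges
at $o$ correspond to $s=\zeta^{\pm3},\zeta^{\pm5},\zeta^{\pm7}$. The two
half-planes beyond $o'$ correspond to $s=\zeta^{\pm1}$.

Six of the $\ell_j$ are $0$ and the other two are at most $1$, so
$\deg\xi_o\le2$. Each of the two edges of the face that end at $o'$ leads
to two half-planes. Applying \eqref{recursion} to them, and then
\eqref{riccati}, gives $\xi_o(s)=\xi_o(is)$ at $s=\zeta^{-1}$ and
$s=\zeta^{-3}$. So the degree is $2$, and
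\[
\xi_o=c\,\frac{1-xs}{s(s-y)},\qquad
W=\text{const}\cdot s\big((1+i)xs^2-2s+(1-i)y\big).
\]
The two known roots of $W$ force $x=y=2\sin(\pi/8)$. The whole infinite
pattern now follows from \eqref{recursion}. For instance, if $r_o=1$, the
six circles orthogonal to the one at $o$ have, in cyclic order, the radii
\[
1,\quad\frac{1+2\sqrt2}{7},\quad\frac{8\sqrt2-3}{17},\quad
\frac{9-4\sqrt2}{7},\quad\frac{8\sqrt2-3}{17},\quad\frac{1+2\sqrt2}{7}.
\]
\end{example}

\section{The smooth limit}\label{sec:limit}

Let $\Lambda$ be any domain as in Section \ref{sec:setup}, and suppose that
$o$ is not an umbilic. For even $n$, divide each face into $n^2$ squares.
All the original vertices then have one color, which we call white. Let
$g^n$ be the embedded pattern on the subdivided domain that takes the
values $0$ and $1$ at two fixed vertices of $\Lambda$. Let $\xi^n$ be its
family of rational functions. We keep the original coordinate $z$ on $S$.

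\begin{theorem}\label{thm:limit}
The maps $g^n$ converge locally uniformly to a conformal bijection
$w:S\to\C$, and $dz^2=U(w)\,dw^2$ for a polynomial $U$ of degree $N-2$. Let
$\lambda>0$, and let $y_k\neq0$ be the solution of $y''=\lambda Uy$ that
decays along the rays of $H_{2k}$. Then, in $\C P^1$,
\[
\xi^n_o\big(\omega^k(\lambda/n^2)^{1/N}\big)\longrightarrow
-\frac{y_k}{y_k'}(w(o)).
\]
\end{theorem}

\begin{remark}
Periods are local coordinates on the space of polynomial quadratic
differentials with simple zeros \cite{BrS}. Those with periods in
$\mathbb{Q}(i)$ can be tiled by squares. So the equations that arise here
are dense among all equations with polynomial potential of the given
degree.
\end{remark}

\begin{proof}
We use the compactness argument of Rodin and Sullivan \cite{RS}. Extend
$g^n$ piecewise affinely to a homeomorphism $S\to\C$. By Lemma
\ref{lem:radii}(1) these maps are uniformly quasiconformal, so a
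subsequence converges to a homeomorphism $w:S\to\C$.

On a compact disk free of umbilics, the same lemma shows that the
logarithms of the difference quotients $dg^n/dz$ are equi-Lipschitz. They
are bounded, since $g^n$ has a finite nonconstant limit. So $w$ is
holomorphic there and $dg^n/dz\to dw/dz$. Hence $w$ is conformal. The
normalization determines $w$, so the whole sequence converges. The entire
function $U=(dz/dw)^2$ has $N-2$ zeros, counted with multiplicity. It is a
polynomial because the metric $|U||dw|^2$ is complete
\cite[Lemma 9.6]{Os}.

Along a path that avoids the umbilics, the equation $\psi_p=L_{pq}\psi_q$
with parameter $\lambda/n^2$ converges to
\[
d\psi^1=-\psi^2\,dw,\qquad d\psi^2=-\lambda U\psi^1\,dw.
\]
So every limit point of the sequence in the theorem equals $-y/y'$ at
$w(o)$ for some solution $y\ne0$. By Lemma \ref{lem:radii}(1), the
constants in \eqref{asym} do not depend on $n$. The lattice coordinate is
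$nz$ and $\varepsilon=\sqrt\lambda/n$, so the error term there is
$O(1/|z|)$. In the limit,
\[
\frac{d}{dz}\log y=-(-1)^k\sqrt\lambda+O(1/|z|)
\]
along the rays of $H_{2k}$. Thus $y$ decays and is a multiple of $y_k$.
\end{proof}

\section{Appendix: an estimate for the radii}\label{sec:appendix}

We prove Lemma \ref{lem:radii}. For related estimates on patterns with the
combinatorics of a planar rhombic tiling, see \cite{Bu1}.

Let $G$ be the graph formed by the white vertices and the white diagonals.
It is simple and planar with quadrilateral faces, so it is bipartite. Put
\[
u=\log r,\qquad\phi(x)=\arctan e^x-\tfrac\pi4,\qquad
\kappa_p=\tfrac\pi4(\deg p-4).
\]
The function $\phi$ is odd and increasing, with limits $\pm\pi/4$. The kite
on the edge $pq$ of $G$ has angle $\pi/2+2\phi(u_q-u_p)$ at $p$. So the
kites close up around $p$ exactly when
\begin{equation}\label{closing}
\sum_{q\sim p}\phi(u_p-u_q)=\kappa_p .
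\end{equation}
A finite nonempty set $A$ of vertices spans at most $2|A|-2$ edges. Let
$\partial A$ be the set of edges leaving $A$, and let
$\kappa(A)=\sum_{p\in A}\kappa_p$. Then
\begin{equation}\label{iso}
\kappa(A)\le\tfrac\pi4\min(|\partial A|-4,\,2N-4)
\le\tfrac\pi4\big(1-\tfrac2N\big)|\partial A|.
\end{equation}

\emph{Step 1: finite problems.} Let $B$ be the set of white vertices in a
large disk $\Omega$. Let $\Phi$ be the primitive of $\phi$ with
$\Phi(0)=0$. As in \cite{BSp}, we minimize the convex functional
\[
\sum_{\text{edges}}\Phi(\nabla u)-\sum_p\kappa_pu_p,
\]
here over functions that vanish outside $B$. It is coercive, by
$\Phi(x)\ge\frac\pi4|x|-C$ and by \eqref{iso} applied to the level sets of
$|u|$. The minimizer solves \eqref{closing} on $B$, and it is nonnegative
by the minimum principle. Summing \eqref{closing} over $A_s=\{u>s\}$ gives,
for every $s$,
\begin{equation}\label{cut}
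\sum_{e\in\partial A_s}\phi(|\nabla_eu|)\le\tfrac\pi2(N-2).
\end{equation}

\emph{Step 2: a uniform gradient bound.} Take an edge with
$|\nabla u|=M>0$, and let $I_1$ be the interval between its two values.
Cross this edge with the higher endpoint on the left, entering a face of
$G$. The other three edges of the face join the higher endpoint to the
lower one. So one of them is descending and its interval of values covers a
subinterval $I_2\subset I_1$ with $|I_2|\ge|I_1|/3$. Cross that edge; again
the higher endpoint is on the left. Continue until $2N$ edges have been
crossed. On each of them $|\nabla u|\ge M'=3^{-2N}M$.

If no face is visited twice, these edges are distinct and lie in one
$\partial A_s$, and we apply \eqref{cut}. Otherwise some of them form
$\partial A$ for a nonempty set $A\subset B$, with all the higher endpoints
on the same side. We then sum \eqref{closing} over $A$ and apply
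\eqref{iso}. In both cases $\phi(M')\le\frac\pi4(1-\frac2N)$, so
$M\le C_N$.

Let $u^{a,b}$ be the truncation of $u$ to $[a,b]$. Integrating \eqref{cut}
over $a<s<b$ now gives
\begin{equation}\label{energy}
\sum|\nabla u^{a,b}|^2\le C_N(b-a).
\end{equation}
Let $B$ exhaust $G$, subtract constants, and pass to a subsequence. We
obtain a solution $u$ of \eqref{closing} on all of $G$ that satisfies
$|\nabla u|\le C_N$ and \eqref{energy}.

\emph{Step 3: decay of the gradient.} Away from the umbilics, $G$ is a
square grid. Let $Q_k$ be the square of radius $k$ about $p$ in this grid,
and suppose that $Q_{2R}$ contains no umbilic. Let $a$ and $b$ be the
minimum and maximum of $u$ on $Q_R$. By the maximum principle, $u^{a,b}$
takes both values $a$ and $b$ on each contour $\partial Q_k$ with
$R\le k\le2R$. So its energy on each such contour is at least
$(b-a)^2/(16R)$. Comparing with \eqref{energy} gives $b-a\le C_N$, and then
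\[
\sum_{Q_R}|\nabla u|^2\le C_N .
\]

Let $v$ be the difference of $u$ in one lattice direction. Subtracting two
translates of \eqref{closing} shows that $v$ is harmonic for symmetric
conductances lying between two positive constants that depend only on $N$.
The Caccioppoli inequality gives $\sum_{Q_{R/2}}|\nabla v|^2\le C_N/R^2$.
Hence on some contour $\partial Q_k$ with $R/4\le k\le R/2$ we have
\[
\sum v^2\le C_N/R,\qquad\sum|\nabla v|^2\le C_N/R^3 .
\]
By the Cauchy--Schwarz inequality, $|v|\le C_N/R$ on that contour. The
maximum principle gives the same bound at $p$. This is the estimate in
Lemma \ref{lem:radii}(1).

\emph{Step 4: behavior at infinity.} The kites glue to a simply connected
flat surface without cone points. Let $g$ be its developing map, and let
$F=\log g'$ on $\EE$. On an edge, $\operatorname{Re}F$ is the value of $u$
at the white endpoint, and $\operatorname{Im}F$ depends only on the black
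endpoint. On a counterclockwise face $pqp's$ with $p$ white,
\begin{equation}\label{CR}
\operatorname{Im}F_s-\operatorname{Im}F_q=2\phi(u_{p'}-u_p)
=u_{p'}-u_p+O(|p|^{-3}).
\end{equation}
With Step 3, this shows that $F$ changes by $O(1/|p|)$ between adjacent
edges, so $g$ is tame.

Interpolate $F$, and consider the functions $\zeta\mapsto F(R\zeta)-F(R)$
as $R\to\infty$. They are locally equi-Lipschitz on the Riemann surface of
$\log\zeta$. By \eqref{CR}, any limit $F_\infty$ satisfies the
Cauchy--Riemann equations weakly, so it is holomorphic. Also
$\zeta F'_\infty(\zeta)$ is a bounded entire function of $\log\zeta$. Hence
$F_\infty=c\log\zeta$ for a constant $c$.

One counterclockwise turn around $\Omega$ increases $\arg\zeta$ by $N\pi$.
By \eqref{CR} and \eqref{closing}, it increases $F$ by
$-2i\sum\kappa_p=-i\pi(N-2)$. So $c=2/N-1=\gamma-1$, which proves Lemma
\ref{lem:radii}(2).

In particular $r_p=|p|^{\gamma-1+o(1)}$. Since $\gamma>0$ and the kites
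have bounded shapes, every divergent path in the flat surface has infinite
length. The surface is thus complete, and $g$ is an isometry onto $\C$. So
the pattern is embedded and fills the plane. \qed

\begin{thebibliography}{99}

\bibitem{Ag} S. I. Agafonov, \emph{Imbedded circle patterns with the
combinatorics of the square grid and discrete Painlev\'e equations},
Discrete Comput. Geom. 29 (2003).

\bibitem{AB} S. I. Agafonov and A. I. Bobenko, \emph{Discrete $Z^\gamma$
and Painlev\'e equations}, Int. Math. Res. Not. (2000).

\bibitem{AHKM} H. Ando, M. Hay, K. Kajiwara and T. Masuda, \emph{An
explicit formula for the discrete power function associated with circle
patterns of Schramm type}, arXiv:1105.1612.

\bibitem{BL} Z. Benzaid and D. A. Lutz, \emph{Asymptotic representation of
solutions of perturbed systems of linear difference equations}, Stud. Appl.
Math. 77 (1987).

\bibitem{BI} A. I. Bobenko and A. Its, \emph{The asymptotic behaviour of
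the discrete holomorphic map $Z^a$ via the Riemann--Hilbert method}, Duke
Math. J. 165 (2016).

\bibitem{BP} A. I. Bobenko and U. Pinkall, \emph{Discrete isothermic
surfaces}, J. Reine Angew. Math. 475 (1996).

\bibitem{BSp} A. I. Bobenko and B. A. Springborn, \emph{Variational
principles for circle patterns and Koebe's theorem}, Trans. Amer. Math.
Soc. 356 (2004).

\bibitem{BrS} T. Bridgeland and I. Smith, \emph{Quadratic differentials as
stability conditions}, Publ. Math. IH\'ES 121 (2015).

\bibitem{Bu1} U. B\"ucking, \emph{Approximation of conformal mappings by
circle patterns}, arXiv:0806.3833.

\bibitem{Bu2} U. B\"ucking, \emph{Rigidity of quasicrystallic and
$Z^\gamma$-circle patterns}, arXiv:1001.3528.

\bibitem{DST} P. Dorey, J. Suzuki and R. Tateo, \emph{Finite lattice Bethe
ansatz systems and the Heun equation}, arXiv:hep-th/0308053.

\bibitem{DT} P. Dorey and R. Tateo, \emph{On the relation between Stokes
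multipliers and the T-Q systems of conformal field theory}, Nuclear Phys. B
563 (1999).

\bibitem{DHS} J. Dubois, U. Hertrich-Jeromin and G. Szewieczek, \emph{Notes
on flat fronts in hyperbolic space}, arXiv:2106.01168.

\bibitem{GMM} J. A. G\'alvez, A. Mart\'inez and F. Mil\'an, \emph{Flat
surfaces in the hyperbolic $3$-space}, Math. Ann. 316 (2000).

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes},
Geom. Funct. Anal. 17 (2008).

\bibitem{He} Z.-X. He, \emph{Rigidity of infinite disk patterns}, Ann. of
Math. 149 (1999).

\bibitem{HRSY} T. Hoffmann, W. Rossman, T. Sasaki and M. Yoshida,
\emph{Discrete flat surfaces and linear Weingarten surfaces in hyperbolic
3-space}, arXiv:0912.4972.

\bibitem{Ne} R. Nevanlinna, \emph{\"Uber Riemannsche Fl\"achen mit endlich
vielen Windungspunkten}, Acta Math. 58 (1932).

\bibitem{Os} R. Osserman, \emph{A survey of minimal surfaces}, Dover, 1986.

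\bibitem{RS} B. Rodin and D. Sullivan, \emph{The convergence of circle
packings to the Riemann mapping}, J. Differential Geom. 26 (1987).

\bibitem{SY} T. Sasaki and M. Yoshida, \emph{Hyperbolic Schwarz maps of the
Airy and the confluent hypergeometric differential equations and their
asymptotic behaviors}, J. Math. Sci. Univ. Tokyo 15 (2008).

\bibitem{Sch} O. Schramm, \emph{Circle patterns with the combinatorics of
the square grid}, Duke Math. J. 86 (1997).

\bibitem{Si} Y. Sibuya, \emph{Global theory of a second order linear
ordinary differential equation with a polynomial coefficient},
North-Holland, 1975.

\end{thebibliography}

\end{document}
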